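\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ul}{\bar u_\lambda}
\DeclareMathOperator{\supp}{supp}

\title[Conformally symplectic Aubry--Mather theory]{Aubry--Mather Theory for Conformally Symplectic Systems by the Method of Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

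\begin{abstract}
We give a short proof of the theorem of Mar\`o and Sorrentino on the Aubry set, the Mather set and the maximal attractor of a conformally symplectic Tonelli flow. It rests on one identity between energy and action and on the method of characteristics, and it uses no existence or regularity theory for minimizers. One clause of the original statement, on the Mather sets in the limit of vanishing dissipation, is false: we give an explicit counterexample on the circle and prove a corrected version. All the other clauses are proved in full.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give a short, self-contained proof of the main theorem of Mar\`o and Sorrentino \cite{MS}. That theorem concerns Tonelli Hamiltonian systems with a friction proportional to the momentum. It provides such a system with a maximal attractor and, inside it, with analogues of the Aubry and Mather sets of conservative dynamics \cite{Fathi,Mather}. One of its clauses turns out to be false. We disprove that clause, prove a substitute, and prove all the others in their original generality.

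The proof in \cite{MS} starts from the existence of action-minimizing curves on a half-line, which is imported from \cite{DFIZ} and comes from the direct method of the calculus of variations. The Aubry set is extracted from these curves by a compactness argument. The function $F=\la u+H$, where $u$ solves the discounted Hamilton--Jacobi equation, is then shown to be a Lyapunov function by differentiating almost everywhere and averaging over small balls. Minimizing curves also underlie the work of Mitake and Soga on the torus \cite{MiSo} and the extension to contact Hamiltonians by Wang, Wang and Yan \cite{WWY}. For the attractor alone there are non-variational proofs. Jin and Yan \cite{JY} use two Lyapunov functions, one of them built from the semiconcave viscosity solution, and Arnaud \cite{Arnaud} uses the energy.

Here the invariant sets are defined directly from $F$, and two observations do the work.
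\begin{itemize}
\item Along \emph{any} orbit, the drop of $e^{\la t}F$ equals $\la$ times the amount by which the orbit fails to be calibrated (Lemma \ref{lem:identity}). This gives the attractor and the minimizing properties of the Aubry set, with no differentiation of $u$.
\item To see that the Aubry set is not empty, one need not know that minimizers exist. If a smooth function touches $u$ from below, we compare $u$ with the classical solution issued from that function (Lemma \ref{lem:touch}). The only minimum that has to be attained is that of a continuous function on the base manifold, and the curve it selects is an orbit by construction.
\end{itemize}
The outside tools are basic ODE theory and the theorems of Poincar\'e (recurrence), Krylov--Bogolyubov and Arzel\`a--Ascoli. The comparison principle for viscosity solutions is quoted only to justify the word ``unique'' in the statement.

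Several ingredients are borrowed. The function $F$ and the formula for the derivative of the energy are those of \cite{MS}. Lemma \ref{lem:field} is Cauchy's method of characteristics, used as a field of extremals in the manner of Weierstrass. Bernard \cite{Bernard} built conservative weak KAM theory on characteristics, on $\R^d$ and under uniform hypotheses, and his approach is the closest to ours in spirit. That touching from below suffices for convex equations is an idea of Barron and Jensen \cite{BJ}. Lemma \ref{lem:parab} and the way it yields the Lipschitz graph property follow Fathi \cite{Fathi}. Our contribution is the way these pieces are combined, in particular Lemma \ref{lem:touch} as a replacement for the direct method, together with the counterexample.

\subsection{Setting and statement of the main results}

Let $M$ be a compact connected Riemannian manifold without boundary, and let $\pi:T^*M\to M$ be the projection. Let $H:T^*M\to\R$ be a \emph{Tonelli Hamiltonian}: it is $C^2$, superlinear in $p$, and $H_{pp}$ is positive definite. Its Lagrangian $L(x,v)=\max_p\,(p\cdot v-H(x,p))$ has the same properties. Fenchel's inequality
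\[
p\cdot v\le L(x,v)+H(x,p)
\]
is an equality exactly when $v=H_p(x,p)$, and in that case $p=L_v(x,v)$ and $L_x=-H_x$. We identify $TM$ with $T^*M$ through this Legendre transform. Thus $L$ is also a $C^1$ function on $T^*M$, and all invariant sets and measures live on $T^*M$.

For $\la>0$, the exact conformally symplectic vector field $X_{H,\la}$ is
\begin{equation}\label{eq:motion}
\dot x=H_p(x,p),\qquad \dot p=-H_x(x,p)-\la p .
\end{equation}
We write $\Phi^t_\la$ for its local flow and $z(t)=(x(t),p(t))$ for its orbits. Completeness is not assumed, and a set is \emph{invariant} if it is a union of orbits defined for all $t\in\R$. A \emph{global attractor} is a compact invariant set such that every forward orbit eventually stays in any given neighborhood of it. It is \emph{maximal} if no other global attractor contains it.

Curves are continuous and piecewise $C^1$. The \emph{discounted action} of $\sigma:I\to M$ and the \emph{value function} are
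\begin{gather}
\bA(\sigma)=\int_I e^{\la t}L(\sigma,\dot\sigma)\,dt,\notag\\
\ul(x)=\inf\big\{\bA(\sigma):\ \sigma:(-\infty,0]\to M,\ \sigma(0)=x\big\}.\label{eq:value}
\end{gather}
We set
\[
F_\la(x,p)=\la\ul(x)+H(x,p).
\]

For the conservative flow $\Phi_0^t$, let $m$ be the infimum of $\int L\,d\nu$ over invariant probability measures $\nu$. The \emph{Mather measures} are those that attain $m$, and the \emph{Mather set} $\cM^*_H$ is the closure of the union of their supports. The \emph{Ma\~n\'e set} $\cN^*_H$ is the union of the conservative orbits whose projection, on each compact interval, minimizes $\int(L-m)\,dt$ among all curves of any duration with the same endpoints.

\begin{main}
Let $H$ be a Tonelli Hamiltonian and $\la>0$. The function $\ul$ is Lipschitz and is the unique viscosity solution of $\la u+H(x,du)=0$. Moreover:
\begin{itemize}
\item[(i)] $X_{H,\la}$ has a maximal global attractor $\cK_{H,\la}$.
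\item[(ii)] There is a non-empty compact invariant set $\cA^*_{H,\la}$, the \emph{Aubry set}, such that:
\begin{itemize}
\item[a)] $\pi$ is a bi-Lipschitz homeomorphism of $\cA^*_{H,\la}$ onto its image;
\item[b)] if $(x,p)\in\cA^*_{H,\la}$, then $\ul$ is differentiable at $x$ and $p=d\ul(x)$;
\item[c)] any invariant $C^1$ exact Lagrangian graph, that is, any invariant graph of $dw$ with $w\in C^2(M)$, equals $\cA^*_{H,\la}$;
\item[d)] $\cA^*_{H,\la}\subseteq\cK_{H,\la}\subseteq\{F_\la\le0\}$, and $\cA^*_{H,\la}$ is the largest compact invariant subset of $\{F_\la=0\}$;
\item[e)] the projection of each orbit in $\cA^*_{H,\la}$ minimizes $\bA$, on every interval $[a,b]$, among the curves $[a,b]\to M$ with the same endpoints.
\end{itemize}
\item[(iii)] Call an invariant Borel probability measure \emph{action-minimizing} if it minimizes $\int(L-\la\ul)\,d\mu$ among all such measures. Let the \emph{Mather set} $\cM^*_{H,\la}$ be the closure of the union of their supports. Then:
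\begin{itemize}
\item[a)] $\cM^*_{H,\la}$ is non-empty, compact, invariant and recurrent;
\item[b)] $\pi$ is a bi-Lipschitz homeomorphism of $\cM^*_{H,\la}$ onto its image;
\item[c)] an invariant probability measure is action-minimizing if and only if it is supported in $\cA^*_{H,\la}$; in particular $\cM^*_{H,\la}\subseteq\cA^*_{H,\la}$;
\item[d$'$)] as $\la\to0^+$, every weak limit point of action-minimizing measures $\mu_\la$ is a Mather measure, and $\mu_\la(\cU)\to1$ for every open $\cU\supseteq\cM^*_H$. Every neighborhood of $\cN^*_H$ contains $\cA^*_{H,\la}$, and hence $\cM^*_{H,\la}$, for all small $\la$.
\end{itemize}
\end{itemize}
\end{main}

\begin{remark}\label{rem:intro}
{\it i}) In place of (iii,d$'$), the statement in \cite{MS} has the following clause:
\begin{itemize}
\item[(iii,d)] every neighborhood of $\cM^*_H$ contains $\cM^*_{H,\la}$ for all small $\la$.
\end{itemize}
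\emph{This is false}, as Proposition \ref{prop:example} shows. It is inferred in \cite{MS} from the convergence of the measures, but weak convergence does not confine supports. Clause (iii,d$'$) does imply (iii,d) whenever $\cN^*_H=\cM^*_H$.

{\it ii}) ``Recurrent'' has its usual meaning for Mather sets: recurrent points are dense. More cannot be asked. If $H=\frac12\|p\|^2+p\cdot Y(x)$, where $Y$ generates the geodesic flow of a closed hyperbolic surface, then (ii,c) and (iii,c) show that $\cM^*_{H,\la}$ is the zero section, which contains non-recurrent points.

{\it iii}) Property (ii,d) determines the Aubry set, so our sets are those of \cite{MS}.
\end{remark}

\subsection*{Organization of the article}
Sections \ref{sec:action} and \ref{sec:char} contain the two observations above and the assertions about $\ul$. The rest is distributed as follows.
\begin{itemize}
\item The Aubry set is defined and studied in Section \ref{sec:aubry}.
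\item Part (i) and the inclusions in (ii,d) are proved in Section \ref{sec:attractor}.
\item Properties (iii,a--c) are proved in Section \ref{sec:mather}, and (iii,d$'$) in Section \ref{sec:limit}.
\item Section \ref{sec:example} contains the counterexample to (iii,d).
\end{itemize}
Until Section \ref{sec:limit}, $\la$ is fixed and we write $u$, $F$, $\Phi^t$, $\cA$, $\cK$, $\cM$ without indices.

\section{Discounted action and the energy identity}\label{sec:action}

In this section we record what follows directly from \eqref{eq:value} and relate it to $F$.

Choose $C_0>0$ such that $L\ge-C_0$ everywhere and $L\le C_0$ when $\|v\|\le1$. Using constant curves for the upper bound, we get $|\la u|\le C_0$. Define the \emph{defect} of a curve $\sigma:[a,b]\to M$ by
\[
D(\sigma)=\bA(\sigma)-\big[e^{\la t}u(\sigma(t))\big]_a^b .
\]
Curves of zero defect are usually called \emph{calibrated}. By a shift of time, $e^{\la b}u(x)$ is the infimum of $\bA$ over the curves $(-\infty,b]\to M$ that end at $x$. Splitting these curves at a time $a<b$ gives the dynamic programming principle:
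\begin{equation}\label{eq:dpp}
\inf\big\{D(\sigma):\ \sigma:[a,b]\to M,\ \sigma(b)=x\big\}=0\qquad\text{for every }x\in M .
\end{equation}
In particular $D\ge0$. Applying this to a shortest unit-speed geodesic $[-\rho,0]\to M$ from $y$ to $x$, we find
\[
u(x)-u(y)\le(e^{-\la\rho}-1)u(y)+C_0\rho\le2C_0\rho .
\]
Thus $u$ is $2C_0$-Lipschitz, whatever the value of $\la$. It follows that $F$ is continuous and has compact sublevel sets. We denote its compact zero level by
\[
\cZ=\{F=0\}.
\]

\begin{lemma}\label{lem:identity}
Every orbit segment $z:[a,b]\to T^*M$ satisfies
\begin{equation}\label{eq:identity}
\big[e^{\la t}F(z(t))\big]_a^b=-\la\,D(\pi\circ z)\le0 .
\end{equation}
In particular, the orbit segments contained in $\cZ$ have zero defect.
\end{lemma}

\begin{proof}
By \eqref{eq:motion} and the equality case of Fenchel's inequality,
\begin{equation}\label{eq:energy}
\frac{d}{dt}H(z(t))=-\la\,p\cdot\dot x=-\la\,(H+L)(z(t)).
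\end{equation}
Hence $[e^{\la t}H(z(t))]_a^b=-\la\bA(\pi\circ z)$. Now add $\la\,[e^{\la t}u(x(t))]_a^b$ to both sides.
\end{proof}

\section{Characteristics and the discounted Hamilton--Jacobi equation}\label{sec:char}

We now produce orbits in $\cZ$. We shall use \eqref{eq:motion} in its Euler--Lagrange form
\begin{equation}\label{eq:EL}
p=L_v(x,\dot x),\qquad \frac{d}{dt}\big(e^{\la t}p\big)=e^{\la t}L_x(x,\dot x).
\end{equation}
The first lemma is classical, and we include its proof for completeness.

\begin{lemma}\label{lem:field}
Let $\phi\in C^2(M)$, and let $z_y=(x_y,p_y)$ be the orbit with $z_y(0)=(y,d\phi(y))$. There is $\e>0$ such that $(t,y)\mapsto(t,x_y(t))$ is a $C^1$ diffeomorphism of $[-\e,0]\times M$, and there is a $C^1$ function $W$ on this set with $W(0,\cdot)=\phi$ and
\begin{equation}\label{eq:field}
\partial_xW=e^{\la t}p_y(t),\qquad\partial_tW=-e^{\la t}H(z_y(t))\qquad\text{at }(t,x_y(t)).
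\end{equation}
\end{lemma}

\begin{proof}
The map $(t,y)\mapsto z_y(t)$ is $C^1$ and $x_y(0)=y$. Since $M$ is compact, the first assertion follows. Define
\[
W(t,x_y(t))=\phi(y)+\int_0^te^{\la s}L(x_y,\dot x_y)\,ds .
\]
If $\delta$ denotes a partial derivative with respect to $y$, then \eqref{eq:EL} gives
\[
\delta(e^{\la s}L)=e^{\la s}(L_x\cdot\delta x+L_v\cdot\delta\dot x)=\frac{d}{ds}\big(e^{\la s}p\cdot\delta x\big).
\]
Integrating, and using $p_y(0)=d\phi(y)$, we obtain $\partial_xW\cdot\delta x=e^{\la t}p\cdot\delta x$, which is the first formula. Differentiating the definition in $t$ gives $\partial_tW+e^{\la t}p\cdot\dot x=e^{\la t}L$, which is the second.
\end{proof}

We say that $(x,p)$ \emph{touches $u$ from below} if $p=d\phi(x)$ for some $\phi\in C^2(M)$ such that $u-\phi$ attains its minimum at $x$. The next lemma is the main step.

\begin{lemma}\label{lem:touch}
If $(x_0,p_0)$ touches $u$ from below, then its orbit lies in $\cZ$ on some interval $[-\e,0]$.
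\end{lemma}

\begin{proof}
Subtract from $\phi$ a constant and a smooth non-negative function vanishing only at $x_0$. We may then assume that $u-\phi$ is non-negative and vanishes only at $x_0$. Take $\e$ and $W$ from Lemma \ref{lem:field} and put
\[
G(t,x)=e^{\la t}u(x)-W(t,x).
\]
Fix $t\in[-\e,0)$ and a curve $\sigma:[t,0]\to M$. By \eqref{eq:field} and Fenchel's inequality, $[W(s,\sigma(s))]_t^0\le\bA(\sigma)$, with equality if $\sigma$ is one of the curves $x_y$. Equivalently,
\begin{equation}\label{eq:G}
G(t,\sigma(t))\le(u-\phi)(\sigma(0))+D(\sigma),\qquad\text{with equality if }\sigma=x_y .
\end{equation}
The points $x_y(t)$ cover $M$. Hence the equality case shows that $G(t,\cdot)\ge0$, and that $G(t,\cdot)$ can vanish only at $x_{x_0}(t)$. On the other hand, the inequality, applied to the curves ending at $x_0$, gives $\min_MG(t,\cdot)\le0$ by \eqref{eq:dpp}. Therefore $G(t,x_{x_0}(t))=0$.

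So, for $-\e<t<0$, the non-negative $C^1$ function $s\mapsto G(s,x_{x_0}(t))$ vanishes at $s=t$. Its derivative there must be zero, and by \eqref{eq:field} this derivative equals $e^{\la t}F(z_{x_0}(t))$. The endpoints follow by continuity.
\end{proof}

\begin{corollary}\label{cor:visc}
Let $\phi\in C^2(M)$. Then $F(x,d\phi(x))=0$ at the minimum points of $u-\phi$, and $F(x,d\phi(x))\le0$ at its maximum points. Consequently, $u$ is the unique viscosity solution of $\la u+H(x,du)=0$.
\end{corollary}

\begin{proof}
The first claim is contained in Lemma \ref{lem:touch}. For the second, we may assume that $u\le\phi$ with equality at $x$. Let $\sigma$ be a $C^1$ curve with $\sigma(0)=x$ and $\dot\sigma(0)=v$. Since $D\ge0$,
\[
\phi(x)-e^{-\la t}\phi(\sigma(-t))\le\bA(\sigma|_{[-t,0]}).
\]
Dividing by $t\to0^+$ gives $\la u(x)+d\phi(x)\cdot v-L(x,v)\le0$, and we maximize over $v$.

The two claims say that $u$ is a viscosity solution. For $\la>0$ and $H$ continuous and coercive, the equation has at most one continuous viscosity solution, by the comparison principle \cite{Barles,DFIZ}. This uniqueness is not used below.
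\end{proof}

Conversely, an orbit segment in $\cZ$ provides paraboloids that touch $u$ at its ends.

\begin{lemma}\label{lem:parab}
Fix $z_*\in T^*M$ and a chart around $\pi(z_*)$. For every small $\tau>0$ there are a neighborhood $V$ of $z_*$ and constants $r,C>0$ such that, for $(x,p)\in V$ and $|h|\le r$,
\begin{align*}
u(x+h)-u(x)-p\cdot h&\ge-C|h|^2&&\text{if the orbit of $(x,p)$ lies in $\cZ$ on }[0,\tau],\\
u(x+h)-u(x)-p\cdot h&\le C|h|^2&&\text{if the orbit of $(x,p)$ lies in $\cZ$ on }[-\tau,0].
\end{align*}
\end{lemma}

\begin{proof}
For small $\tau$ and $V$, the orbits starting in $V$ stay in a compact set over the chart while $|t|\le\tau$. Let $\gamma$ be the projection of the orbit segment in question. Put $\theta(t)=1-|t|/\tau$ and $\sigma=\gamma+\theta h$, which stays in the chart if $r$ is small. By Taylor's formula and \eqref{eq:EL},
\[
\bA(\sigma)-\bA(\gamma)=\int\frac{d}{dt}\big(e^{\la t}\theta(t)\,p(t)\cdot h\big)\,dt+O(|h|^2),
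\]
uniformly in $V$. Since $D(\gamma)=0$ by Lemma \ref{lem:identity}, we get
\[
0\le D(\sigma)-D(\gamma)=\pm\big(u(x+h)-u(x)-p\cdot h\big)+O(|h|^2),
\]
with the sign $+$ on $[0,\tau]$ and the sign $-$ on $[-\tau,0]$.
\end{proof}

\begin{proposition}\label{prop:back}
If $(x_0,p_0)$ touches $u$ from below, then its orbit is defined and lies in $\cZ$ for all $t\le0$.
\end{proposition}

\begin{proof}
Otherwise, since $\cZ$ is compact, there is a largest interval $[-T,0]$ on which this holds, and $T>0$ by Lemma \ref{lem:touch}. Apply Lemma \ref{lem:parab} at $z(-T)$ with $\tau\le T$. It gives a paraboloid $q\le u$ near $x(-T)$, which equals $u$ at that point and has slope $p(-T)$. With a cutoff $\chi$ equal to $1$ near $x(-T)$, the function $\phi=\chi q+(1-\chi)\min u$ shows that $z(-T)$ touches $u$ from below. Lemma \ref{lem:touch} then extends the interval, a contradiction.
\end{proof}

\section{The Aubry set}\label{sec:aubry}

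We define
\[
\cA=\text{the union of the complete orbits contained in }\cZ
\]
and go through its properties.

\begin{itemize}
\item[a.1)] \emph{$\cA$ is the largest compact invariant subset of $\cZ$.} Only closedness needs proof. By continuous dependence, the orbit of a limit of points of $\cA$ stays in $\cZ$ as long as it exists. Since $\cZ$ is compact, this orbit is complete.

\item[a.2)] \emph{$\cA$ is not empty.} If $x_0$ is a minimum point of $u$, then $(x_0,0)$ touches $u$ from below. By Proposition \ref{prop:back}, its $\alpha$-limit set is a non-empty invariant subset of $\cZ$.

\item[a.3)] \emph{Property {\rm(ii,e)}.} Let $\gamma:[a,b]\to M$ be the projection of an orbit segment in $\cA$, so that $D(\gamma)=0$. If $\sigma:[a,b]\to M$ has the same endpoints, then $\bA(\sigma)-\bA(\gamma)=D(\sigma)\ge0$.

\item[a.4)] \emph{Properties {\rm(ii,a)} and {\rm(ii,b)}.} Fix $z_*\in\cA$. Both bounds of Lemma \ref{lem:parab} apply to each $(x,p)\in\cA\cap V$, so
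\begin{equation}\label{eq:two}
|u(x+h)-u(x)-p\cdot h|\le C|h|^2\qquad(|h|\le r).
\end{equation}
Hence $p=du(x)$. Thus $\pi|_\cA$ is injective and, by compactness, a homeomorphism onto its image. Let $(x',p')$ be another point of $\cA\cap V$, with $k=x'-x$ and $|k|\le r/2$, and let $|h|=|k|$. Apply \eqref{eq:two} at $x$ with the increments $k$ and $k+h$, and at $x'$ with the increment $h$. Eliminating the values of $u$, we obtain
\[
|(p'-p)\cdot h|\le6C|k|^2 .
\]
Taking $h$ parallel to $p'-p$ gives $|p'-p|\le6C|x'-x|$. So $(\pi|_\cA)^{-1}$ is locally Lipschitz on a compact set, and therefore Lipschitz.

\item[a.5)] \emph{Property {\rm(ii,c)}.} Suppose that the graph $\Lambda$ of $dw$ is invariant, with $w\in C^2(M)$. Differentiating $p(t)=dw(x(t))$ gives $w_{xx}H_p+H_x+\la w_x=0$. This says that $\la w+H(x,dw)$ is constant, and by adding a constant to $w$ we make it zero. Then $F(x,dw(x))=\la(u-w)(x)$. By Corollary \ref{cor:visc}, the minimum of $u-w$ is zero and its maximum is at most zero, so $u=w$. Hence $\Lambda$ is an invariant subset of $\cZ$, and $\Lambda\subseteq\cA$. The reverse inclusion is (ii,b).
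\end{itemize}

\section{The maximal attractor}\label{sec:attractor}

We define
\[
\cK=\text{the union of the complete orbits contained in }\{F\le0\}.
\]
This set is invariant, and it is compact by the argument of a.1). Clearly $\cA\subseteq\cK\subseteq\{F\le0\}$, which completes (ii,d).

\begin{proposition}\label{prop:attr}
The flow is forward complete, and $\cK$ is a global attractor that contains every compact invariant set. In particular, it is the maximal global attractor.
\end{proposition}

\begin{proof}
By \eqref{eq:identity}, $F(\Phi^tz)\le e^{-\la t}F(z)$ for $t\ge0$. So forward orbits are relatively compact, and hence complete. If $S$ is compact and invariant and $z\in S$, then
\[
F(z)\le e^{-\la t}F(\Phi^{-t}z)\le e^{-\la t}\max_SF\longrightarrow0\qquad(t\to+\infty),
\]
so $S\subseteq\cK$. This applies to the $\omega$-limit set of any orbit, and a relatively compact forward orbit approaches its $\omega$-limit set.
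\end{proof}

\section{Minimizing measures and the Mather set}\label{sec:mather}

The minimizing measures are identified by averaging \eqref{eq:energy}.

\begin{proposition}\label{prop:meas}
Every invariant probability measure $\mu$ is supported in $\cK$ and satisfies
\[
\int(L-\la u)\,d\mu=-\int F\,d\mu\ge0 .
\]
Equality holds if and only if $\supp\mu\subseteq\cA$.
\end{proposition}

\begin{proof}
By Poincar\'e's recurrence theorem, almost every point belongs to its own $\omega$-limit set, hence to $\cK$. So $\supp\mu$ is a compact invariant subset of $\cK$. Integrate \eqref{eq:energy} over $t\in[0,1]$ and then with respect to $\mu$. By invariance, $\int(H+L)\,d\mu=0$, which is the stated identity. Since $F\le0$ on $\cK$, its integral vanishes exactly when $\supp\mu\subseteq\cZ$. For an invariant set, this is the same as being contained in $\cA$.
\end{proof}

Properties (iii,a--c) now follow.
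\begin{itemize}
\item[m.1)] By the Krylov--Bogolyubov theorem, the non-empty compact invariant set $\cA$ carries an invariant probability measure. So the minimum of $\int(L-\la u)\,d\mu$ is zero, and Proposition \ref{prop:meas} gives (iii,c).
\item[m.2)] Hence $\cM$ is a non-empty closed invariant subset of $\cA$. It inherits compactness and the graph property from $\cA$.
\item[m.3)] By Poincar\'e's theorem, recurrent points are dense in the support of each invariant probability measure. So they are dense in $\cM$.
\end{itemize}

\section{Vanishing dissipation}\label{sec:limit}

We restore the index $\la$ and prove (iii,d$'$). By Section \ref{sec:action}, all the sets $\cK_{H,\la}$ lie in the compact set $Q=\{H\le C_0\}$. Moreover, the oscillation of $\la\ul$ is at most $C_1\la$, where $C_1=2C_0\operatorname{diam}M$. The conservative flow preserves $Q$, so $\Phi^t_\la\to\Phi^t_0$ as $\la\to0^+$, uniformly on $Q$ and for bounded $t$.

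\begin{proposition}\label{prop:limmeas}
Let $\mu_\la$ be action-minimizing measures. As $\la\to0^+$, all their weak limit points are Mather measures, and $\mu_\la(\cU)\to1$ for every open $\cU\supseteq\cM_H^*$. Moreover, $\la\ul\to m$ uniformly.
\end{proposition}

\begin{proof}
Conservative orbits are competitors in \eqref{eq:value}, so
\[
\ul(\pi z)\le\int_{-\infty}^0e^{\la t}L(\Phi_0^tz)\,dt .
\]
Integrate with respect to a $\Phi_0$-invariant probability measure $\nu$. Since $L$ is bounded below, we may exchange the integrals, and we get $\int\la\ul\,d\nu\le\int L\,d\nu$. Thus $\max\la\ul\le m+C_1\la$, and by m.1)
\begin{equation}\label{eq:lim}
\int L\,d\mu_\la=\int\la\ul\,d\mu_\la\le m+C_1\la .
\end{equation}
The measures $\mu_\la$ are supported in $Q$, so every sequence $\la_n\to0$ has a subsequence along which they converge weakly to a probability measure $\mu$. This limit is $\Phi_0$-invariant by the convergence of the flows, and $\int L\,d\mu\le m$ by \eqref{eq:lim}. So it is a Mather measure. Along the subsequence, $\liminf\mu_{\la}(\cU)\ge\mu(\cU)=1$ and $\int\la\ul\,d\mu_\la\to m$. Since the sequence was arbitrary and the oscillation of $\la\ul$ tends to zero, all the claims follow.
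\end{proof}

\begin{proposition}\label{prop:limset}
Every neighborhood of $\cN_H^*$ contains $\cA^*_{H,\la}$ for all small $\la$.
\end{proposition}

\begin{proof}
As $Q$ is compact, it suffices to show that if $\la_n\to0$, $z_n\in\cA^*_{H,\la_n}$ and $z_n\to z$, then $z\in\cN^*_H$. By the Arzel\`a--Ascoli theorem, we may assume that $\bar u_{\la_n}-\min\bar u_{\la_n}$ converges uniformly to a function $u_0$. Since $\la_n\min\bar u_{\la_n}\to m$, the defects of a curve $\sigma:[a,b]\to M$ converge to
\[
D_0(\sigma)=\int_a^b\big(L(\sigma,\dot\sigma)-m\big)\,dt-\big[u_0(\sigma(t))\big]_a^b ,
\]
and this remains true if $\sigma$ is replaced by a sequence that converges to it in $C^1$. Hence $D_0\ge0$ on all curves. The projected orbits of the $z_n$ have zero defect and converge in $C^1$, on compact intervals, to the projected conservative orbit of $z$. So $D_0$ vanishes on the segments of that orbit. These segments therefore minimize $\int(L-m)\,dt$ among all curves with the same endpoints.
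\end{proof}

This completes the proof of the Main Theorem.

\section{A counterexample}\label{sec:example}

We finally disprove clause (iii,d) of Remark \ref{rem:intro}. We take the Ma\~n\'e Lagrangian of a vector field on the circle with a single zero, and add an exact form to it. The conservative motions do not feel this form, but with friction it turns a homoclinic loop into a periodic orbit, much as a torque does for the damped pendulum.

On $\T=\R/2\pi\Z$, let $g(x)=1-\cos x$ and $f=6g^2$. Consider the real-analytic Tonelli pair
\begin{align*}
H(x,p)&=\tfrac12\big(p-f'(x)+g(x)\big)^2-\tfrac12g(x)^2,\\
L(x,v)&=\tfrac12\big(v-g(x)\big)^2+f'(x)\,v .
\end{align*}

\begin{proposition}\label{prop:example}
For this Hamiltonian, $\cM^*_H=\{(0,0)\}$, whereas $\pi(\cM^*_{H,\la})=\T$ for all $0<\la\le\frac1{12}$. Hence the neighborhood $\{|x|<1\}$ of $\cM^*_H$ contains none of these sets $\cM^*_{H,\la}$.
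\end{proposition}

\begin{proof}
Let $\nu$ be a $\Phi_0$-invariant probability measure of finite action. Since $f'(x)v$ is the derivative of $f$ along the flow,
\[
\int L\,d\nu=\frac12\int(v-g(x))^2\,d\nu\ge0 .
\]
The Dirac mass at the equilibrium $(0,0)$ has zero action. So $m=0$, and the orbits in the support of a Mather measure solve $\dot x=1-\cos x$. They all tend to $(0,0)$, which is therefore the only recurrent point in the support. Thus $\cM_H^*=\{(0,0)\}$.

Now let $0<\la\le\frac1{12}$ and $\psi=f+6\la(\sin x-2)$. Using $g+\cos x=1$ and $\sin^2x\le2g$, we compute
\begin{align*}
\la\psi+H(x,\psi')&=6\la g^2+6\la^2(\sin x-2)+6\la g\cos x+18\la^2\cos^2x\\
&=6\la\big(g+\la(3\cos^2x+\sin x-2)\big)\\
&\ge6\la\,(g-3\la\sin^2x)\ \ge\ 6\la(1-6\la)\,g\ \ge\ 0 .
\end{align*}
At a maximum point of $\ul-\psi$, Corollary \ref{cor:visc} gives $\la\ul+H(x,\psi')\le0$. Comparing the two inequalities there, we conclude that $\ul\le\psi$ everywhere.

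Along any orbit we have $H=\frac12\dot x^2-\frac12g^2$, and on $\cA^*_{H,\la}$ we have $H=-\la\ul$. So on the Aubry set
\[
\tfrac12\dot x^2=\tfrac12g^2-\la\ul\ge\tfrac12g^2-\la\psi=\big(\tfrac12-6\la\big)g^2+6\la^2(2-\sin x)\ge6\la^2 .
\]
Every orbit in $\cA^*_{H,\la}$ therefore winds around the circle. Since $\cM^*_{H,\la}$ is a non-empty invariant subset of $\cA^*_{H,\la}$, it projects onto $\T$.
\end{proof}

By the graph property, $\cM^*_{H,\la}$ is here a single periodic orbit. By Proposition \ref{prop:limmeas}, it spends a proportion of its period tending to one near $(0,0)$. The measures thus converge to the Dirac mass, while their supports keep going around the circle.

\end{document}
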